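\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{CP}^2}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
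\newcommand{\ol}{\overline}

\begin{document}

\title[Picture deformations and the MMP over the plane]
{Picture deformations and the minimal model program over the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Shin proved that the semistable minimal model program turns a
$\QQ$-Gorenstein smoothing of a P-resolution of a sandwiched surface
singularity into the corresponding picture deformation. We give a simpler
proof by running the program relative to the plane. We also show that the
incidence matrix can be read off from the central fiber, with no flip
performed.
\end{abstract}

\maketitle

\section{Introduction}

A smoothing of a sandwiched surface singularity can be presented by a family
of plane curves, following de Jong and van Straten~\cite{dJvS}. It can often
be presented by a partial resolution as well, following Koll\'ar and
Shepherd-Barron~\cite{KSB}. The central theorem of Park and Shin~\cite{PS}
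says that the semistable minimal model program (MMP) converts the second
presentation into the first. This paper gives a short proof of that theorem.

\subsection{From P-resolutions to picture deformations}

Let $(X,p)$ be a sandwiched surface singularity with compactified decorated
curve $(D,l)$, and let $U\to X$ be a P-resolution or an M-resolution. The
compactifications $Z$ of $U$ and $Y$ of $X$ come with birational morphisms
$Z\to Y\to\PP$, which are isomorphisms away from one point $o\in\PP$. The
definitions are recalled in Section~\ref{sec:sandwiched}.

\begin{maintheorem}[Theorems~\ref{thm:mmp}, \ref{thm:picture}, \ref{thm:general}]
\label{main:1}
Let $\cZ\to\Delta$ be a $\QQ$-Gorenstein smoothing of $Z$.
\begin{enumerate}
\item The semistable MMP, applied in any order to the $K$-negative curves of
the central fiber lying over $o$, ends with $\PP\times\Delta$.
\item Every picture deformation corresponding to $\cZ$ is obtained from this
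MMP. Its curves are the images of a deformation of the strict transform of
$D$, and its marked points are the images of the $(-1)$-curves contracted on
the general fiber.
\item For arbitrary $\cZ$, the MMP yields a one-parameter deformation of
$(D,l)$ corresponding to $\cZ$. In particular the two induce the same
deformation of $(X,p)$.
\end{enumerate}
\end{maintheorem}

In~\cite{PS} the family $\cZ$ is built from a smoothing of $U$ and a picture
deformation that induce the same smoothing of $X$; see Lemma~\ref{lem:glue}.
Thus (1) and (2) give \cite[Theorem~2 $=$ Theorem~6.4]{PS}. Part (3) is a
supplement for families that are not given in this way.

The proof in~\cite{PS}, which develops a method of PPSU~\cite{PPSU}, uses the
absolute MMP. It first makes the central fiber smooth by a result of
Urz\'ua~\cite[Corollary~3.5]{Urzua}, and then contracts the smooth family to a
plane. Urz\'ua's result is proved by going through the possible outcomes of
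the absolute program. This requires Manetti's description of degenerations of
$\PP$~\cite{Manetti}, a guided sequence of flips for those degenerations, and
a result of Hacking and Prokhorov on rulings~\cite{HP}.

We begin with the map to the plane instead. It extends to
$\cZ\to\PP\times\Delta$, and it survives each step of the program. As long as
it is not an isomorphism, its Jacobian divisor contains a $K$-negative curve.
So there is only one possible outcome, and no classification is needed. From
the theory of threefolds we take the existence of a single step of the MMP,
which the statement presupposes, and inversion of adjunction. Termination is
proved directly on the central fiber.

The ingredients are familiar. The use of the Jacobian divisor is the standard
negativity argument for an MMP over a smooth base. The termination count is a
surface version of Shokurov's difficulty~\cite{Shokurov}, and it counts curves
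on the maximal resolution of~\cite{KSB}.

\subsection{From P-resolutions to incidence matrices}

As in~\cite{PS}, let $\phi_P$ send a P-resolution to the component of the
deformation space of $X$ that its $\QQ$-Gorenstein deformations sweep out. Let
$\phi_I$ send a component to the incidence matrix of a picture deformation
inducing a generic smoothing in it.

\begin{maintheorem}[Theorem~\ref{thm:lattice}, Corollary~\ref{cor:phi}]
\label{main:2}
The MMP defines a map $\phi_{PI}$ from P-resolutions to incidence matrices,
and $\phi_{PI}=\phi_I\circ\phi_P$. Let $Z$ be the compactification of the
crepant M-resolution of $U$. The columns of $\phi_{PI}(U)$ are the vectors
$(\wt D_i\cdot e)_i$, where $e$ runs over the integral Weil divisors on $Z$
lying over $o$ such that
\[
e^2=K_Z\cdot e=-1
\]
and $ne$ is Cartier at each Wahl singularity of index $n$.
\end{maintheorem}

The first sentence is \cite[Theorem~3 $=$ Theorem~6.5]{PS}. The formula comes
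from the specialization sequence for Wahl degenerations, used for example by
Hacking~\cite{Hacking}. We do not treat the results of~\cite{PS} on smoothings
of negative weight, on the injectivity of $\phi_I$, or on Koll\'ar's
conjecture. For the present status of that conjecture, including
counterexamples, see~\cite{PS26}.

\subsection{Organization}

Section~\ref{sec:sandwiched} sets up the two deformation theories.
Section~\ref{sec:mmp} runs the MMP over the plane, and
Section~\ref{sec:picture} completes the proof of Theorem~\ref{main:1}.
Section~\ref{sec:matrix} proves Theorem~\ref{main:2} and gives an example.

\subsection*{Notations}

We work with complex analytic spaces. We write $B\subset\PP$ for a small ball
around $o$ and $\Delta$ for a small disk with coordinate $t$, and we shrink
both without comment. Families over $\Delta$ are denoted by script letters and
their fibers by roman letters. The discrepancy of a divisor $E$ over a surface
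$S$ is $a(E,S)$; it is $0$ if $E$ is a curve on $S$. Incidence matrices are
taken up to permutation of columns.

\section{Sandwiched surface singularities and their compactifications}
\label{sec:sandwiched}

We recall the definitions from de Jong--van Straten~\cite[\S1, \S4]{dJvS} and
Park--Shin~\cite{PS}, expressing decorations by Jacobian divisors.

\subsection{Decorated curves}\label{sec:decorated}

Let $C\subset B$ be a reduced curve. Let $\rho\colon W\to\PP$ be a composition
of point blow-ups over $B$ such that the strict transform $\wt C$ is smooth.
Then $\wt C$ is the normalization of $C$. The Jacobian divisor $K_{W/\PP}$ is
the sum of the total transforms of the exceptional curves of the blow-ups. Put
\begin{equation}\label{eq:decoration}
l=K_{W/\PP}|_{\wt C},\qquad I(C,l)=\rho_*\cO_W(\wt C-\rho^*C)\subset\cO_{\PP}.
\end{equation}
At a point of $\wt C$, the coefficient of $l$ is the sum of the multiplicities
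of that branch at the centers of the blow-ups. For the smallest possible $W$
this divisor is denoted by $m(C)$.

One more blow-up at a point of $\wt C$ adds that point to $l$. A blow-up away
from $\wt C$ changes neither $l$ nor the ideal. Hence the divisors that occur
are exactly those with $l\ge m(C)$, and $I(C,l)$ can be computed on any $W$
giving $l$. Such a pair $(C,l)$ is a \emph{decorated curve}. The blow-up
$Y(C,l)$ of $I(C,l)$ is the normal surface obtained from $W$ by contracting
the exceptional curves disjoint from $\wt C$. On it $I(C,l)$ generates
$\cO(\wt C-\rho^*C)$.

Every sandwiched surface singularity $(X,p)$ is the unique singular point of
some $Y=Y(C,l)$ with $l$ supported over $o$. As in~\cite{PS}, we fix such a
presentation in which each branch $C_i$ is the germ at $o$ of a projective
plane curve $D_i$, and $\wt C_i$ meets the exceptional locus transversally at
one point, on a curve $F_i$. Put $D=\sum D_i$. Then $Y$ is the
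\emph{compatible compactification} of $X$, and $(D,l)$ is the
\emph{compactified decorated curve}. When deforming $D_i$ we allow ourselves to
add a multiple of the line at infinity $L_\infty$ to it. This amounts to
homogenizing the same affine equation in a higher degree.

\subsection{Picture deformations}

A \emph{one-parameter deformation} $(\cC,\cL)$ of $(C,l)$ is a
$\delta$-constant deformation $\cC\subset B\times\Delta$ of $C$, together with
a flat deformation $\cL$ of $l$ on the simultaneous normalization, such that
$l_t\ge m(C_t)$ for all $t$. If $\cC$ is the germ of a deformation $\cD$ of
$D$, we speak of a deformation of $(D,l)$.

\begin{proposition}[{de Jong--van Straten~\cite[Theorem~4.4]{dJvS},
M\"ohring~\cite[Theorem~3.5.1]{Mohring}}]\label{prop:induced}
The ideals $I(C_t,l_t)$ are the fibers of an ideal $\cJ$ on $\PP\times\Delta$
whose zero scheme is finite and flat over $\Delta$. The blow-up
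$\cY(\cC,\cL)$ of $\cJ$ is flat over $\Delta$, with fibers $Y(C_t,l_t)$.
\end{proposition}

The germ of $\cY(\cC,\cL)$ at $p$ is, by definition, the deformation of $X$
\emph{induced} by $(\cC,\cL)$.

A \emph{picture deformation} is one with $l_t$ reduced for $t\ne0$. In that
case $Y_t$ is the blow-up of $\PP$ at distinct points, the \emph{marked
points}, with exceptional curves $E_1,\dots,E_r$. The \emph{incidence matrix}
is $(\wt C_{i,t}\cdot E_j)$. A generic smoothing of $X$ is induced by a
picture deformation \cite[Lemma~4.7]{dJvS}.

\subsection{Compactified P-resolutions}

Let $U\to X$ be a proper birational morphism with $U$ normal. It is a
\emph{P-resolution} if $U$ has only T-singularities and $K_U$ is relatively
ample. It is an \emph{M-resolution} if $U$ has only Wahl singularities
$\frac1{n^2}(1,na-1)$ and $K_U$ is relatively nef. In both cases $U$ is klt.
Replacing $X\subset Y$ by $U$ gives a projective surface $Z$ with morphisms
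$Z\to Y\to\PP$. A smoothing is \emph{$\QQ$-Gorenstein} if the canonical
divisor of its total space is $\QQ$-Cartier.

\begin{proposition}[{Koll\'ar--Mori~\cite[(11.4)]{KM92}}]\label{prop:blowdown}
Let $f_0\colon S\to S'$ be a birational morphism of projective surfaces with
rational singularities. For every deformation $\cS\to\Delta$ of $S$, the map
$f_0$ extends to a morphism $f\colon\cS\to\cS'$ to a deformation of $S'$.
\end{proposition}

We have $f_*\cO_{\cS}=\cO_{\cS'}$, so $\cS'$ is unique. It is called the
\emph{blow-down} of $\cS$, and the same term is used for $U\to X$. We say that
$(\cC,\cL)$ \emph{corresponds} to a deformation $\cZ$ of $Z$ if the blow-down
of $\cZ$ along $Z\to Y$ is $\cY(\cC,\cL)$.

\begin{lemma}\label{lem:glue}
Suppose that a $\QQ$-Gorenstein smoothing $\cU$ of $U$ blows down to a
smoothing $\cX$ of $X$. Then $\cU\to\cX$ is an isomorphism over
$\cX\setminus\{p\}$. If $(\cC,\cL)$ induces $\cX$, then $\cU$ extends to a
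$\QQ$-Gorenstein smoothing $\cZ$ of $Z$ to which $(\cC,\cL)$ corresponds.
\end{lemma}

\begin{proof}
If the first assertion fails, the birational morphisms $U_t\to X_t$ of smooth
surfaces contract $(-1)$-curves. These sweep out a surface proper over
$\Delta$. Its central fiber is an effective exceptional cycle of negative
$K_U$-degree, which contradicts nefness. For the second assertion, glue $\cU$
to $\cY(\cC,\cL)\setminus\{p\}$.
\end{proof}

\section{Semistable minimal model program over the plane}\label{sec:mmp}

\subsection{Extremal neighborhoods}

An \emph{extremal neighborhood} is a proper bimeromorphic morphism
$f\colon(\Gamma\subset\cS)\to(Q\in\ol\cS)$ of normal threefold germs such that
$\cS$ is terminal, $\Gamma=f^{-1}(Q)$ is an irreducible curve, and
$K_{\cS}\cdot\Gamma<0$.

\begin{proposition}[{Mori~\cite[Theorem~0.4.1]{Mori},
Mori--Prokhorov~\cite[Theorem~3.1]{MP}}]\label{prop:Mori}
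If $f$ contracts a divisor, then $\ol\cS$ is terminal. Otherwise the flip
exists: there is a small morphism $\cS^+\to\ol\cS$, an isomorphism away from
$Q$, with $\cS^+$ terminal and $K_{\cS^+}$ relatively ample.
\end{proposition}

In the divisorial case we put $\cS^+=\ol\cS$. In both cases
$\cS\dashrightarrow\cS^+$ is the \emph{step of the MMP along $\Gamma$}.

We also use two standard facts. First, let $S$ be a reduced Cartier divisor on
a normal threefold $\cS$ with $K_{\cS}$ $\QQ$-Cartier. Then $(\cS,S)$ is plt
near $S$ if and only if $S$ is normal and klt \cite[5.50, 5.51]{KM98}. In that
case $\cS$ is terminal if it is smooth off $S$ \cite[Corollary~3.6]{KSB}.
Second, flips and divisorial contractions that are negative for $K_{\cS}+S$
preserve the plt property \cite[3.42, 3.43]{KM98}.

\subsection{Reduction to the plane}

\begin{definition}
A \emph{model} is a proper $\QQ$-Gorenstein smoothing $\cS\to\Delta$ of a
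projective klt surface $S$, together with a morphism
$h\colon\cS\to\PP\times\Delta$ over $\Delta$ such that $h_0\colon S\to\PP$ is
an isomorphism over $\PP\setminus\{o\}$.
\end{definition}

Every $\QQ$-Gorenstein smoothing $\cZ$ of $Z$ is a model. Indeed, apply
Proposition~\ref{prop:blowdown} to $Z\to\PP$ and recall that $\PP$ is rigid.

For a model, let $\Sigma(S)$ be the set of prime divisors $E$, on or over $S$,
that have center $o$ on $\PP$ and satisfy $a(E,S)\le0$. We regard them as
valuations of the function field of $\PP$. The set is finite because $S$ is
klt \cite[Proposition~2.36]{KM98}.

\begin{lemma}\label{lem:step}
Let $\cS$ be a model, and let $\Gamma\subset h_0^{-1}(o)$ be an irreducible
curve with $K_S\cdot\Gamma<0$. Then the step $\cS\dashrightarrow\cS^+$ along
$\Gamma$ exists, the map induced by $h$ makes $\cS^+$ a model, and
$\Sigma(S^+)\subsetneq\Sigma(S)$.
\end{lemma}

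\begin{proof}
We have $\Gamma^2<0$, so $\Gamma$ spans a $K_S$-negative extremal ray. It is
contracted by a morphism $f_0\colon S\to\ol S$ to a projective klt surface
\cite[Theorem~3.7]{KM98}. The blow-down $f\colon\cS\to\ol\cS$ is an extremal
neighborhood near $\Gamma$, so Proposition~\ref{prop:Mori} gives $\cS^+$.

Near $\Gamma$ the map $h$ is given by holomorphic functions, and these descend
because $f_*\cO_{\cS}=\cO_{\ol\cS}$. Thus $\ol\cS$, and hence $\cS^+$, maps to
$\PP\times\Delta$. Since $S$ is a principal divisor, the step is negative for
$K_{\cS}+S$. So $(\cS^+,S^+)$ is plt, and $S^+$ is normal and klt. The
morphism $f_0^+\colon S^+\to\ol S$ is projective, and it is an isomorphism
away from $f_0(\Gamma)$. The nearby fibers of $\cS^+$ are smooth because
terminal threefold singularities are isolated. Hence $\cS^+$ is a model.

Write
\[
K_S=f_0^*K_{\ol S}+c\,\Gamma,\qquad K_{S^+}=(f_0^+)^*K_{\ol S}-N .
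\]
Here $c>0$, since $K_S\cdot\Gamma$ and $\Gamma^2$ are both negative. Also
$N\ge0$ by the negativity lemma, since $K_{S^+}$ is nef over $\ol S$. It
follows that
\[
a(E,S)\le a(E,\ol S)\le a(E,S^+)\quad\text{for every }E,
\]
so $\Sigma(S^+)\subset\Sigma(S)$. The inclusion is strict because
$a(\Gamma,S)=0$ and $a(\Gamma,S^+)\ge c>0$.
\end{proof}

\begin{theorem}\label{thm:mmp}
Let $h\colon\cS\to\PP\times\Delta$ be a model. Every sequence of steps as in
Lemma~\ref{lem:step} has length at most $\#\Sigma(S)$. Every maximal sequence
ends with $\PP\times\Delta$, and its composition is $h$.
\end{theorem}

\begin{proof}
The bound follows from Lemma~\ref{lem:step}. It remains to show that a model
with no $K$-negative curve over $o$ is $\PP\times\Delta$.

Let $R=K_S-h_0^*K_{\PP}$ be the Jacobian divisor of such a model. It is
effective, and its components are exactly the curves over $o$. If $R\ne0$,
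negative definiteness gives
\[
K_S\cdot R=R^2<0 ,
\]
so some component of $R$ is $K$-negative. Therefore $R=0$. Then $h_0$ is an
isomorphism by Zariski's main theorem, and so is $h$.
\end{proof}

\begin{remark}
Suppose that $S$ has only Wahl singularities. Then so does $S^+$, and the step
is an ordinary blow-down or is of type mk1A or mk2A; see
\cite[Theorem~5.3]{HTU} and \cite[\S2]{Urzua}. So for an M-resolution these
are the operations used in~\cite{PS}. Their numerical description plays no
role in our proofs.
\end{remark}

\section{From P-resolutions to picture deformations}\label{sec:picture}

Let $\cZ\to\Delta$ be a $\QQ$-Gorenstein smoothing of $Z$. Near $\wt C$ the
surfaces $Z$, $Y$ and $W$ are isomorphic, so we regard $\wt C$ as a smooth
curve in the smooth locus of each of them.

\subsection{Recovering the picture deformation}

\begin{theorem}\label{thm:picture}
Let $(\cC,\cL)$ be a picture deformation corresponding to $\cZ$. The strict
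transform of $\cC$ in $\cZ$ is a deformation of $\wt C$, and the MMP of
Theorem~\ref{thm:mmp} carries it to $\cC\subset\PP\times\Delta$. The same
holds for a compactification $\cD$ of $\cC$. For $t\neq0$, the divisorial
contractions blow down the disjoint $(-1)$-curves $E_1,\dots,E_r$ of $Z_t$ to
the marked points.
\end{theorem}

\begin{proof}
An equation of $\cC$ lies in $I(C_t,l_t)$ for every $t$, so it lies in $\cJ$
by flatness. It therefore gives a section of the invertible sheaf
$\cJ\cO_{\cY}$ on $\cY=\cY(\cC,\cL)$, over $B\times\Delta$. By
Section~\ref{sec:decorated}, its zero divisor cuts out $\wt C_t$ on every
fiber, including the central one. This divisor is the strict transform of
$\cC$. It misses $p$, so it lifts isomorphically to $\cZ$.

Apply Theorem~\ref{thm:mmp} to $h\colon\cZ\to\cY\to\PP\times\Delta$. The
composition of the steps is $h$, which sends the strict transforms of $\cC$
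and $\cD$ to $\cC$ and $\cD$. For $t\ne0$ we have $Z_t=Y_t$ by
Lemma~\ref{lem:glue}, so $h_t$ is the blow-up of the marked points. Flips do
not change this fiber. Hence the divisorial contractions blow down exactly the
curves $E_j$.
\end{proof}

This completes the proof of \cite[Theorem~6.4]{PS}.

\subsection{Arbitrary $\QQ$-Gorenstein smoothings}

We now start from $\cZ$ alone and construct the decorated curves.

\begin{lemma}\label{lem:finite}
Let $g\colon V\to P$ be a proper bimeromorphic morphism from a normal space to
a manifold. Let $G\subset V$ be an effective Cartier divisor that is finite
over $P$. Then $R^1g_*\cO_V(G)=0$, and $\cO_V(G)$ is $g$-generated.
\end{lemma}

\begin{proof}
For a resolution $\pi$ of $V$ we have $R^1g_*\cO_V\subset R^1(g\pi)_*\cO=0$.
The sheaf $\cO_G(G)$ is $g$-generated and has no higher direct images, because
$G$ is finite over $P$. Now push forward
$0\to\cO_V\to\cO_V(G)\to\cO_G(G)\to0$.
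\end{proof}

\begin{theorem}\label{thm:general}
After adding a multiple of $L_\infty$ to each $D_i$, the strict transform
$\wt D\subset Z$ extends to a Cartier divisor $\wt\cD\subset\cZ$. Let $\cD$ be
its image under the MMP, and put $\cL=K_{\cZ/\PP\times\Delta}|_{\wt\cD}$. Then
$(\cD,\cL)$ is a one-parameter deformation of $(D,l)$ corresponding to $\cZ$.
\end{theorem}

\begin{proof}
Let $h\colon\cZ\to\PP\times\Delta$ be the composition of the steps. It is an
isomorphism outside an analytic subset of $B\times\Delta$ that is finite over
$\Delta$.

\emph{The curves extend.} Line bundles on $Z$ extend to $\cZ$, because
$H^1(\cO_Z)=H^2(\cO_Z)=0$. For $k\gg0$, Lemma~\ref{lem:finite} and Serre
vanishing give
\[
H^1\bigl(Z,\cO_Z(\wt D_i+kL_\infty)\bigr)
=H^1\bigl(\PP,h_{0*}\cO_Z(\wt D_i)\otimes\cO(k)\bigr)=0 .
\]
So the section defining $\wt D_i+kL_\infty$ extends as well. Let $\wt\cD$ be
the sum of the resulting divisors, and let $\wt\cC$ be its part over
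$B\times\Delta$.

\emph{They give a deformation of $(C,l)$.} The divisor $\wt\cC$ is smooth over
$\Delta$ and finite over $B\times\Delta$, since both conditions hold at $t=0$.
Put $\cC=h_*\wt\cC$. The divisors $C_t$ and $\wt C_t$ agree over the
complement of a finite set. Hence $C_0=C$, each $C_t$ is reduced, and
$\wt C_t$ is its strict transform and its normalization. A family with a
simultaneous normalization is $\delta$-constant.

The Cartier divisor $\cL$ on $\wt\cC$ is finite over $\Delta$, hence flat. Its
fibers are $l_t=K_{Z_t/\PP}|_{\wt C_t}$. By~\eqref{eq:decoration} we get
$l_0=l$, and $l_t\ge m(C_t)$ for $t\ne0$.

\emph{It corresponds to $\cZ$.} Put $\cA=h^*\cC-\wt\cC$, an effective
exceptional Cartier divisor, and put $\cJ'=h_*\cO_{\cZ}(-\cA)$. Over
$B\times\Delta$ we have $\cO(-\cA)\cong\cO(\wt\cC)$. So Lemma~\ref{lem:finite}
gives
\[
R^1h_*\cO_{\cZ}(-\cA)=0,\qquad \cJ'\cO_{\cZ}=\cO_{\cZ}(-\cA).
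\]
By the first equality, the restriction of $\cJ'$ to the fiber over $t$ is
$h_{t*}\cO_{Z_t}(-A_t)=I(C_t,l_t)$. For $t=0$ we use here that $A_0$ and
$\rho^*C-\wt C$ are pulled back from the same Cartier divisor on $Y$. Thus
$\cJ'$ is the ideal $\cJ$ of Proposition~\ref{prop:induced}. By the second
equality, $h$ factors through its blow-up $\cY(\cC,\cL)$. The resulting map
extends $Z\to Y$, so it is the blow-down.
\end{proof}

\begin{remark}
For arbitrary $\cZ$ one cannot require $l_t$ to be reduced. Take
$C=\{xy=0\}$ and $l=(2,2)$, so that $X=\frac13(1,1)$. Blow up
$\{o\}\times\Delta$, and then the section where the exceptional divisor meets
$\wt C_2\times\Delta$. Finally blow up a section of $\wt C_1\times\Delta$ that
lies over $o$ only for $t=0$. The result is a deformation of the compactified
minimal resolution. Its general fiber has an exceptional $(-2)$-curve, so it
is not a blow-up at distinct points.
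\end{remark}

\begin{remark}
The vanishing $H^2(Y,T_Y)=0$, by which \cite[\S3]{PS} extends every
deformation of $X$ to $Y$, was not needed above. It too follows at once from
the map $g\colon Y\to\PP$. The sheaf $g_*T_Y$ has finite colength in
$T_{\PP}$, so $H^2(g_*T_Y)=H^2(T_{\PP})=0$. Moreover $R^1g_*T_Y$ is supported
at $o$, and $R^2g_*T_Y=0$. Now apply the Leray spectral sequence.
\end{remark}

\section{From P-resolutions to incidence matrices}\label{sec:matrix}

\subsection{Identifying the columns}

Let $U$ be an M-resolution, and let $n_q$ be the index of a singular point
$q\in Z$. Let $\Lambda$ be the group of integral Weil divisors $e$ on $Z$
lying over $o$ such that $n_qe$ is Cartier at $q$ for every $q$.

\begin{theorem}\label{thm:lattice}
The elements $e\in\Lambda$ with $e^2=K_Z\cdot e=-1$ form a basis
$e_1,\dots,e_r$ of $\Lambda$. Suppose that a picture deformation induces the
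blow-down of a $\QQ$-Gorenstein smoothing of $U$. Then its incidence matrix is
$(\wt C_i\cdot e_j)$; that is, its $(i,j)$ entry is the coefficient of $F_i$
in $e_j$.
\end{theorem}

\begin{proof}
Let $\cZ$ be a $\QQ$-Gorenstein smoothing of $Z$. For the second assertion,
take the one given by Lemma~\ref{lem:glue}. Put $V_t=h_t^{-1}(\ol B)$. For
$t\ne0$, the total transforms $E_1,\dots,E_r$ of the exceptional curves of the
blow-ups in $h_t$ form an orthogonal basis of $H_2(V_t;\ZZ)$, with
$E_j^2=K_{Z_t}\cdot E_j=-1$. The space $V_0$ retracts onto $h_0^{-1}(o)$, so
$H_2(V_0;\ZZ)$ is the group of Weil divisors over $o$.

Topologically, $V_0$ is obtained from $V_t$ by collapsing the Milnor fiber
$M_q$ of each singular point $q$. We have $H_2(M_q;\ZZ)=0$, and
$H_1(\partial M_q;\ZZ)=\ZZ/n_q^2$ maps onto $H_1(M_q;\ZZ)=\ZZ/n_q$; see
\cite[(5.9.1)]{Wahl} and \cite{Hacking}. So the sequence of the pair
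$(V_t,\bigcup M_q)$ reads
\[
0\to H_2(V_t;\ZZ)\xrightarrow{\ \mathrm{sp}\ }H_2(V_0;\ZZ)
\to\bigoplus_q\ZZ/n_q .
\]
The last map takes the class of a divisor in the local class group
$H_1(\partial M_q;\ZZ)$ and reduces it modulo $n_q$. Hence the image of
$\mathrm{sp}$ is $\Lambda$.

The collapse is a rational homology equivalence of degree one between rational
homology manifolds, so $\mathrm{sp}$ preserves intersection numbers. It also
preserves degrees against $\QQ$-Cartier divisors of the family, such as
$K_{\cZ}$ and the strict transforms $\wt\cC_i$ of Theorem~\ref{thm:picture}.
Thus the classes $e_j=\mathrm{sp}(E_j)$ form an orthogonal basis of $\Lambda$,
with
\[
e_j^2=K_Z\cdot e_j=-1,\qquad \wt C_i\cdot e_j=\wt C_{i,t}\cdot E_j .
\]
The only vectors of square $-1$ in this lattice are the $\pm e_j$, and the
condition on $K_Z$ fixes the sign.
\end{proof}

\begin{corollary}\label{cor:phi}
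Let $U$ be a P-resolution. In the MMP of Theorem~\ref{thm:picture}, record the
intersection numbers of the curves $\wt C_{i,t}$ with the contracted
$(-1)$-curves. The resulting matrix $\phi_{PI}(U)$ depends only on $U$, and
$\phi_{PI}=\phi_I\circ\phi_P$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:picture}, the recorded matrix is the incidence matrix of
the picture deformation. After a finite base change, every $\QQ$-Gorenstein
smoothing of $U$ is the blow-down of one of its crepant
M-resolution~\cite{BC}. A base change does not affect the incidence matrix. By
Theorem~\ref{thm:lattice}, the matrix is therefore the same for all picture
deformations inducing smoothings that come from $U$. Taking a generic
smoothing in the component $\phi_P(U)$ shows that it is $\phi_I(\phi_P(U))$.
\end{proof}

\subsection{An illustration}

Consider the singularity of \cite[\S17.1]{PS}. Its resolution graph has a
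central $(-5)$-curve with three neighbors, of self-intersections $-3$, $-2$,
$-2$. Let $G$ be one of the $(-2)$-curves. The $(-1)$-curves $F_1,F_2,F_3$
meet the central curve, and $F_4$ meets $G$. Let $Z$ be obtained by
contracting the Wahl chain $[3,5,2]$ complementary to $G$, which has
index~$5$.

A divisor $e=\sum f_iF_i+gG$ lies in $\Lambda$ exactly when
$f_1+f_2+f_3+g=5v$ for some integer $v$. In that case
\[
e^2=6v^2-f_1^2-f_2^2-f_3^2-g^2-(f_4-g)^2,\qquad K_Z\cdot e=g-f_4-v .
\]
Both numbers are $-1$ when $(f_1,f_2,f_3,g)$ is a permutation of $(2,1,1,1)$
and $f_4=g$. They are also both $-1$ for $e=F_4$. Since $\Lambda$ has rank
five, there are no other solutions. The incidence matrix is therefore
\[
\begin{bmatrix}
2&1&1&1&0\\
1&2&1&1&0\\
1&1&2&1&0\\
1&1&1&2&1
\end{bmatrix}.
\]
This agrees with the matrix obtained in~\cite{PS} by following the
degenerations of the curves through nine steps of the MMP.

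\end{document}
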